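# A one-page proof that large structures are not absolutely co-Hopfian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asgharzadeh, Golshani and Shelah proved that an abelian group, module or additive structure whose size is at least the appropriate ω-Erdős ("beautiful") cardinal is not absolutely co-Hopfian. We prove this in a page, directly from the partition relation that defines the cardinal. The proof works for every first-order structure and produces a non-surjective *elementary* self-embedding. In a separate final section we note that for abelian groups the exact bound is the continuum.

## 1. The theorem and its background

We work in ZFC, with finitary vocabularies. A structure is *co-Hopfian* if each of its injective endomorphisms is an automorphism. It is *absolutely co-Hopfian* if this holds in every generic extension.

Given a colouring of the finite subsets of a cardinal $\kappa$, call $H\subseteq\kappa$ *homogeneous* if the colour of a finite subset of $H$ depends only on its size. The relation $\kappa\to(\omega)^{<\omega}_\mu$ says that every colouring with at most $\mu$ colours has a homogeneous set of order type $\omega$. Let $\kappa_\mu$ be the least such $\kappa$, when one exists. Thus $\kappa_2$ is the first beautiful cardinal.

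**Theorem 1** (Asgharzadeh–Golshani–Shelah [1, Theorem 1.2 and §5]). *In each of the following cases, $M$ is not absolutely co-Hopfian.*

- **(a)** *$M$ is an abelian group and $|M|\ge\kappa_2$.*
- **(b)** *$M$ is a module over a ring $R$ and $|M|\ge\kappa_{|R|+\aleph_0}$.*
- **(c)** *$M$ is a $\tau$-structure, additive or not, and $|M|\ge\kappa_{|\tau|+\aleph_0}$.*

We prove it in the following form.

**Theorem 2.** *Let $\mu$ be an infinite cardinal and suppose $\kappa\to(\omega)^{<\omega}_\mu$. Let $M$ be a structure of size at least $\kappa$ in a vocabulary of size at most $\mu$. Then every generic extension in which $M$ is countable contains an elementary embedding $j\colon M\to M$ that is not surjective.*

### Previous work

The only proof of Theorem 1 that I know in the literature is the one in [1]. It develops infinitary logics with cardinality quantifiers and a theory of "frames", which rests on Shelah's theorem on labelled trees [7]. It then uses an algebraic closure operation and a division into two cases to build an embedding that omits a point.

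Several earlier results give non-trivial generic self-embeddings.

- Eklof and Shelah [3] derived such embeddings for torsion-free abelian groups of size at least $\kappa_2$ from the tree theorem. They noted that their argument applies to general structures, and recorded Schimmerling's remark that indiscernibles give another proof.
- Herden and Shelah [5] showed that every abelian group of size at least $\kappa_2$ has $2^{\aleph_0}$ injective endomorphisms in some extension in which it is countable.
- Gitman and Schindler [4, Theorem 4.17] and Wilson [8, proof of Lemma 2.5] obtained generic elementary self-embeddings of rank initial segments of the universe. Their method uses indiscernibles, Skolem hulls of models of set theory, and absoluteness.

Wilson [9] also gave a short proof of the tree theorem itself, by combining winning strategies in closed games.

### What is new

The contribution is the proof. It makes two simplifications.

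1. **Surjectivity is removed from the problem.** Once a well-ordering is added to $M$, every self-embedding other than the identity is non-surjective. This replaces the closure operation and the two-case construction of [1].
2. **One application of the partition relation gives a non-identity embedding.** We colour each finite set by a single formula separating two tuples. This replaces the infinitary logic, the frames and the tree theorem.

After the first observation, one could finish by adapting [3] together with [9], or by quoting [8]. The direct argument below needs less than either route. It uses no coding by labelled trees and no auxiliary model of set theory. Those routes also work with whole types, of which there may be $2^\mu$, so they need a further theorem on Erdős cardinals to increase the number of colours. Single formulas need only the $\mu$ colours in the hypothesis. We do not even use that $\kappa_\mu$ is regular.

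The ingredients have precedents. Step 1 below is the one-sided form of the classical back-and-forth ranking. It corresponds to the game for generic embeddings in [2, Proposition 4.1]. The recursion in Step 2 is a form of the strategy-chaining device of better-quasi-order theory, which is also the method of [9]. No result from these sources is assumed.

## 2. Proof of Theorem 2

We may assume that the universe of $M$ is an ordinal $\ge\kappa$. Add its ordering to $M$ as a new relation. There are still at most $\mu$ first-order formulas. In any extension, the only order-preserving bijection of an ordinal onto itself is the identity. So **it suffices to find an elementary self-embedding of the expanded structure that is not the identity.**

Steps 1 and 2 take place in the ground model. We write $\bar a^\frown x$ for the tuple $\bar a$ followed by the element $x$.

**Step 1. Discard the pairs of tuples that cannot be extended.**

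Let $E_0$ be the set of pairs $(\bar a,\bar b)$ of finite tuples from $M$ that have the same length and satisfy the same formulas. Put

$$E_{\alpha+1}=\{(\bar a,\bar b)\in E_\alpha:\ \forall x\in M\ \exists y\in M\ \ (\bar a^\frown x,\ \bar b^\frown y)\in E_\alpha\},$$

and take intersections at limit ordinals. This decreasing sequence of sets is eventually constant. Its final value $E$ satisfies

$$(\bar a,\bar b)\in E\ \Longrightarrow\ \forall x\in M\ \exists y\in M\ \ (\bar a^\frown x,\ \bar b^\frown y)\in E. \tag{1}$$

A pair $(\bar a,\bar b)\in E_0\setminus E$ lies in $E_\alpha\setminus E_{\alpha+1}$ for exactly one ordinal $\alpha$, which we call its *rank*. Choose an element $w(\bar a,\bar b)\in M$ that witnesses its removal:

$$(\bar a^\frown w(\bar a,\bar b),\ \bar b^\frown y)\notin E_\alpha\quad\text{for all }y\in M. \tag{2}$$

For all other pairs, let $w(\bar a,\bar b)$ be an arbitrary element of $M$.

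**Step 2. Some pair of distinct elements is never discarded.**

To each finite increasing sequence $\xi_0<\dots<\xi_n$ in $\kappa$ we attach a tuple $A(\xi_0,\dots,\xi_n)\in M^{n+1}$, by recursion on $n$. Put $A(\xi_0)=\langle\xi_0\rangle$. For $n\ge1$ put

$$A(\xi_0,\dots,\xi_n)=\bar a^\frown w(\bar a,\bar b),\quad\text{where }\ \bar a=A(\xi_0,\dots,\xi_{n-1}),\quad \bar b=A(\xi_1,\dots,\xi_n). \tag{3}$$

In the same notation, colour $\{\xi_0,\dots,\xi_n\}$ by some formula $\varphi(v_0,\dots,v_{n-1})$ that is true of $\bar a$ and false of $\bar b$, if there is one. Give all other finite sets the colour $*$. There are at most $\mu$ colours, so there is a homogeneous set $c_0<c_1<\cdots$. For $n\ge1$ let

$$p_n=\big(A(c_0,\dots,c_{n-1}),\ A(c_1,\dots,c_n)\big).$$

*Every $p_n$ lies in $E_0$.* Otherwise, since formulas are closed under negation, the colour of $\{c_0,\dots,c_n\}$ is a formula $\varphi$, and $\varphi$ is false of $A(c_1,\dots,c_n)$. By homogeneity $\{c_1,\dots,c_{n+1}\}$ also has colour $\varphi$, so $\varphi$ is true of $A(c_1,\dots,c_n)$. This is a contradiction.

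Now write $p_n=(\bar a,\bar b)$. By (3), $p_{n+1}=(\bar a^\frown w(\bar a,\bar b),\ \bar b^\frown y)$ for some $y\in M$. So if $p_n\notin E$, then by (2) also $p_{n+1}\notin E$, and $p_{n+1}$ has smaller rank than $p_n$. There is no infinite descending sequence of ordinals. Hence

$$p_1=(\langle c_0\rangle,\langle c_1\rangle)\in E.$$

**Step 3. Build the embedding.**

Pass to an extension in which $M$ is countable, keeping the ground-model set $E$. Statement (1) and first-order satisfaction in $M$ are unchanged. Enumerate $M$ without repetitions as $a_0,a_1,\dots$, with $a_0=c_0$. Start with $b_0=c_1$ and use (1) to choose $b_1,b_2,\dots$ so that

$$(\langle a_0,\dots,a_n\rangle,\langle b_0,\dots,b_n\rangle)\in E\quad\text{for all }n.$$

Since $E\subseteq E_0$, the map $j(a_n)=b_n$ is an elementary embedding. It is not the identity, because $j(c_0)=c_1$. ∎

## 3. Proof of Theorem 1

Forcing with $\mathrm{Col}(\omega,|M|)$ makes $M$ countable, and an elementary self-embedding is an injective endomorphism. So Theorem 2 gives (c). It also gives (b), when a module is viewed as a group with one unary function for each scalar.

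For (a) we need only the standard fact that $\kappa\to(\omega)^{<\omega}_2$ implies $\kappa\to(\omega)^{<\omega}_{\aleph_0}$. Here is its proof. Let $F$ colour the finite subsets of $\kappa$ by natural numbers. Colour a set of size $2^n(2i+1)$ red if its first $n$ elements form a set of $F$-colour $i$. Colour all other finite sets blue. Let $H$ be homogeneous for this colouring and of order type $\omega$.

Every $n$-element set $s\subseteq H$ is an initial segment of a subset of $H$ of size $2^n(2i+1)$. So whether $F(s)=i$ depends only on $n$ and $i$. Thus $H$ is homogeneous for $F$. ∎

## 4. A complement: the exact bound for abelian groups

This section is not used above. It shows that the bound in case (a) can be lowered to its optimal value. We quote the countable case of a theorem of Paolini and Shelah [6, Theorem 1.1]:

> If a countable reduced abelian group is co-Hopfian, then its $p$-primary torsion subgroup is finite for every prime $p$.

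**Proposition 3.** *Every absolutely co-Hopfian abelian group has size at most $2^{\aleph_0}$, and this size is attained.*

*Proof.* Let $G$ be absolutely co-Hopfian. Its direct summands have the same property. Write $G=D\oplus B$ with $D$ divisible and $B$ reduced. The group $D$ is a direct sum of copies of $\mathbb Q$ and of the groups $\mathbb Z(p^\infty)$. Each occurs only finitely often, since $D$ is co-Hopfian. So $D$ is countable.

The group $B$ stays reduced in every extension. To see this, put $B^0=B$ and $B^{\alpha+1}=\bigcap_{n\ge1}nB^\alpha$, with intersections at limits. This sequence reaches $0$, it is computed identically in every extension, and each term contains every divisible subgroup. Applying the quoted theorem after making $B$ countable, we find that each $p$-primary torsion subgroup $T_p$ of $B$ is finite.

Return to the ground model. A bounded pure subgroup is a direct summand, so $B=T_p\oplus C_p$ for some $C_p$. Multiplication by $p$ is injective on the co-Hopfian group $C_p$, and hence surjective.

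Let $K=\bigcap_p C_p$. Given $x\in K$ and a prime $p$, write $x=py$ with $y\in C_p$. For each prime $q\ne p$, the image of $y$ in the $q$-group $B/C_q$ is killed by $p$, so it is zero. Hence $y\in K$. Thus $K$ is divisible, and so $K=0$. Therefore $B$ embeds in $\prod_p T_p$, and $|G|\le2^{\aleph_0}$.

For the example, let $P$ be the ground-model ring $\prod_p\mathbb Z/p\mathbb Z$, which has size $2^{\aleph_0}$. In any extension, an additive endomorphism $f$ of $P$ preserves each subgroup $pP=\{x\in P:x_p=0\}$. So it acts on each coordinate by a scalar, and $f(x)=f(1)x$ for all $x\in P$. If $f$ is injective, no coordinate of $f(1)$ vanishes. Then $f(1)$ is a unit of $P$, and $f$ is surjective. ∎

## References

1. M. Asgharzadeh, M. Golshani and S. Shelah, *Expressive power of infinitary logic and absolute co-Hopfianity*, Illinois J. Math. 69 (2025), 269–302. arXiv:2309.16997.
2. J. Bagaria, V. Gitman and R. Schindler, *Generic Vopěnka's Principle, remarkable cardinals, and the weak Proper Forcing Axiom*, Arch. Math. Logic 56 (2017), 1–20.
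3. P. C. Eklof and S. Shelah, *Absolutely rigid systems and absolutely indecomposable groups*, in Abelian Groups and Modules (Dublin, 1998), Birkhäuser, 1999. arXiv:math/0010264.
4. V. Gitman and R. Schindler, *Virtual large cardinals*, Ann. Pure Appl. Logic 169 (2018), 1317–1334.
5. D. Herden and S. Shelah, *An upper cardinal bound on absolute E-rings*, Proc. Amer. Math. Soc. 137 (2009), 2843–2847.
6. G. Paolini and S. Shelah, *On the existence of uncountable Hopfian and co-Hopfian abelian groups*, Israel J. Math. 257 (2023). arXiv:2107.11290.
7. S. Shelah, *Better quasi-orders for uncountable cardinals*, Israel J. Math. 42 (1982), 177–226.
8. T. M. Wilson, *Weakly remarkable cardinals, Erdős cardinals, and the generic Vopěnka principle*, arXiv:1807.02207.
9. T. M. Wilson, *A game-theoretic proof of Shelah's theorem on labeled trees*, arXiv:1908.02442.
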